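# Sparse orthogonal polynomial transforms for arbitrary signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sparse recovery algorithm for every Jacobi polynomial transform and for its inverse. It achieves a $(1+\varepsilon)$-approximate $\ell_2/\ell_2$ guarantee, up to an additive error $\delta\|x\|$, on every input $x$. It runs in time $(k/\varepsilon)\operatorname{polylog}(N/\delta)$ with no preprocessing. The previous algorithm needed a separated support, noise below the smallest coefficient, polynomial preprocessing, and time polynomial in $k/\delta$. We also give a sublinear-time algorithm for the Hermite and Laguerre transforms.

## 1. Introduction

Let $p_0,p_1,\dots$ be the orthonormal polynomials of a weight $w$. Let $\lambda_0,\dots,\lambda_{N-1}$ be the zeros of $p_N$ (the *nodes*), with Gauss weights $w_\ell$. The matrix
$$F[\ell,j]=\sqrt{w_\ell}\,p_j(\lambda_\ell),\qquad \ell,j\in[N]=\{0,\dots,N-1\},$$
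is orthogonal. Given query access to $x\in\mathbb R^N$, we want a sparse approximation of $Fx$. Write $\|\cdot\|$ for the Euclidean norm and $\mathrm{Err}_k(v)$ for the distance from $v$ to the nearest $k$-sparse vector.

### Previous results

For general Jacobi weights $w(t)=(1-t)^\alpha(1+t)^\beta$, the best robust sublinear-time result I know is that of Gilbert, Gu, Ré, Rudra and Wootters [1]. They assume that $Fx=v+u$, where $v$ is $k$-sparse, its nonzero positions are $\Omega(sN)$ apart, and $\|u\|\le c\delta\min_{v_\ell\ne0}|v_\ell|$. After $\mathrm{poly}(N)$ preprocessing, they recover $v$ to error $O(\delta)\|v\|$. Their query and time bounds are $\mathrm{poly}(k/(s\delta))\log N\log\log N$. For random supports the time grows as $k^8$.

Stronger results are known for the Fourier transform, and hence for Chebyshev polynomials. Hassanieh, Indyk, Katabi and Price [2] obtain the $\ell_2/\ell_2$ guarantee in time $O((k/\varepsilon)\log(N/k)\log(N/\delta))$. Kapralov [3] uses $O((k/\varepsilon)\log N)$ samples, given a tail estimate and polynomial signal-to-noise ratio. Recent work treats arbitrary dimension [4] and off-grid frequencies [5], but not polynomial transforms. Hu, Iwen and Kim [6] treat Legendre expansions with freely chosen sample points. Compressed sensing methods [7] use few samples but take $\mathrm{poly}(N)$ time.

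### New results

Throughout, $1\le k\le N$, $1/N\le\varepsilon\le1$ and $2^{-N}\le\delta\le1/2$.

**Theorem 1.** Fix $\alpha,\beta>-1$. Let $U$ be the Jacobi matrix $F$ or its inverse $F^T$. There is a randomized algorithm that, for every $x\in\mathbb R^N$, returns a $2k$-sparse $z$ satisfying
$$\|Ux-z\|^2\le(1+\varepsilon)\,\mathrm{Err}_k(Ux)^2+\delta^2\|x\|^2\tag{1}$$
with probability at least $0.99$. It makes
$$O\big(k\,(\varepsilon^{-1}+\log(1/\delta))\log N\big)$$
nonadaptive queries and runs in time $(k/\varepsilon)\log^{O(1)}(N/\delta)$. It uses no preprocessing.

**Theorem 2.** Let $F$ be the Hermite transform, or the Laguerre transform with fixed $\alpha>-1$. After $\mathrm{poly}(N)$ preprocessing, guarantee (1) for $U=F$ can be achieved with probability $0.99$ in time $\mathrm{poly}(k/\varepsilon,\log(N/\delta))$.

Taking $\varepsilon=1$ in Theorem 1 gives the conclusion of [1] from $O(k\log(1/\delta)\log N)$ queries, for any support and any noise with $\|u\|\le\delta\|v\|$.

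Section 3.1 of [1] lists five open questions. Theorem 1 answers four: arbitrary supports, arbitrary noise, the transposed transform, and the exponent of $k$. Theorem 2 answers the fifth, on infinite intervals, for the two families named there.

Nonadaptive $\ell_2/\ell_2$ recovery needs $\Omega((k/\varepsilon)\log(N/k))$ measurements when $\delta=0$ and $\varepsilon>\sqrt{k\log N/N}$ [8, Theorem 4.4]. The first term of our query bound has this order for $k\le N^{1-\Omega(1)}$. The power of $\log N$ in our running time is not optimized and is larger than in [1]. Theorem 2 is not near-linear in $k$ and does not cover $F^T$.

### Method and conventions

The obstacle in [1] is the lack of a way to permute the Jacobi spectrum. We instead cut the query domain into $O(\log N)$ blocks. On each block, every row of $U$ is a sum of two pure tones with holomorphic amplitudes. A large Jacobi coefficient therefore forces a large Fourier coefficient on some block, where ordinary Fourier hashing applies. The sample costs of the blocks decay geometrically. Related amplitude–phase representations underlie fast dense Jacobi transforms [9].

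Constants may depend on $\alpha,\beta$, and $N$ is larger than such a constant. We use unit-cost real arithmetic, elementary functions, and rounding of polynomially bounded numbers. For Theorem 1, nodes and special functions are approximated by the algorithm. For Theorem 2, as in [1], the nodes are regarded as computed and stored in preprocessing.

We write $e(t)=e^{2\pi it}$, and $|t|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. Auxiliary notation is local to each section. We assume $x\neq0$.

## 2. Two primitives suffice

Let $U$ be orthogonal and let $z$ be a known $2k$-sparse vector. Put
$$r=x-U^Tz,\qquad R^2=\|r\|^2+\delta^2\|x\|^2.$$
We will construct two procedures. Neither is given $R$.

- **Locate$(K)$** returns a list of rows. Each $\ell$ with $|(Ur)_\ell|\ge R/\sqrt K$ is on the list with probability at least $0.99$.
- **Estimate$(K,\Lambda)$** estimates $(Ur)_\ell$ for $\ell\in\Lambda$. With probability at least $1-N^{-2}$, all errors are at most $R/\sqrt K$.

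Set $T=\lceil\log_2(1/\delta)\rceil+3$ and $K_t=k\max(100,\,10^4\varepsilon^{-1}2^{t-T})$. Then
$$\sum_{t=1}^TK_t=O\big(k(\varepsilon^{-1}+\log(1/\delta))\big).\tag{2}$$

**Algorithm.** Start with $z=0$ and $\Lambda=\emptyset$. For $t=1,\dots,T$, using fresh randomness:

1. Add the output of Locate$(K_t)$ to $\Lambda$.
2. Run Estimate$(K_t,\Lambda)$ and add $z$ to the estimates.
3. Replace $z$ by the $2k$ largest of these values in magnitude, or by all of them if there are fewer.

**Lemma 3.** The output satisfies (1) with probability at least $0.99$.

*Proof.* Let $v=Ux$, let $S$ index its $k$ largest entries, and let $\tau=\mathrm{Err}_k(v)$. Let $\mu_t$ be the value of $R/\sqrt{K_t}$ at the start of round $t$. Define
$$\Phi_t=\|v_{S\setminus\Lambda_t}\|^2+10k\mu_t^2,\qquad \Phi_0=\|v_S\|^2.$$

We first show, following [8, Theorem 3.1], that if Estimate succeeds in round $t$, then
$$\|v-z_t\|^2\le\tau^2+\Phi_t.\tag{3}$$
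Let $Z$ be the retained set, $A=(S\cap\Lambda_t)\setminus Z$ and $a=|A|$. We have
$$\|v-z_t\|^2\le2k\mu_t^2+\tau^2+\|v_{S\setminus\Lambda_t}\|^2+\|v_A\|^2-\|v_{Z\setminus S}\|^2.$$
This gives (3) if $a=0$. If $a>0$, then $|Z\setminus S|\ge k+a$. With $b=\min_{Z\setminus S}|v_\ell|$, every entry of $v_A$ has magnitude at most $b+2\mu_t$. The last two terms therefore total at most $a(b+2\mu_t)^2-(k+a)b^2\le8k\mu_t^2$. This proves (3).

For $\ell\notin\Lambda_{t-1}$ we have $(Ur)_\ell=v_\ell$. So, conditionally on the earlier rounds,
$$\mathbb E\|v_{S\setminus\Lambda_t}\|^2\le0.01\,\Phi_{t-1}+k\mu_t^2.$$
Let $G_t$ be the event that the first $t$ calls to Estimate succeed, and let $E_t=\mathbb E[\Phi_t1_{G_t}]$. On $G_{t-1}$, (3) gives $K_t\mu_t^2\le\tau^2+\Phi_{t-1}+\delta^2\|x\|^2$. Since $k/K_t\le0.01$,
$$E_t\le\tfrac18E_{t-1}+11(k/K_t)(\tau^2+\delta^2\|x\|^2).$$
Hence $E_T\le\delta^2\|x\|^2/1024+0.0015\,\varepsilon(\tau^2+\delta^2\|x\|^2)$. Now apply Markov's inequality with factor $200$, and use $\Pr[G_T^c]\le TN^{-2}\le0.005$. ∎

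## 3. Local structure of Jacobi matrices

Write $\lambda_\ell=\cos\theta_\ell$ with $\theta_0<\dots<\theta_{N-1}$. For $j\in[N]$, put $j'=\min(j+1,N-j)$.

Fix a large constant $C_0$. A dyadic interval $I\subseteq[N]$ is *admissible* if $|I|=1$, or if $j'\ge C_0|I|$ for all $j\in I$. The maximal admissible intervals are the *blocks*, and they partition $[N]$. By maximality, a block lies within $(2C_0+2)|I|$ of an end of $[N]$. So there are $O(1)$ blocks of each dyadic length.

Let $t_I$ be the midpoint of $I$, and let $\Delta_I=\{t\in\mathbb C:|t-t_I|<2|I|\}$. A *model of size $M$* for row $\ell$ of $U$ on $I$ is a function
$$f(t)=a_+(t)e^{i\pi\ell t/N}+a_-(t)e^{-i\pi\ell t/N}$$
such that $a_\pm$ are holomorphic and bounded by $M$ on $\Delta_I$, and $f(j)=\sqrt N\,U[\ell,j]$ for $j\in I$.

**Proposition 4.** Let $U\in\{F,F^T\}$ and $\gamma=\max(0,-\alpha-\frac12,-\beta-\frac12)<\frac12$.

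(a) Every row $\ell$ has a model of size $O\big((1+N/(\ell'|I|))^\gamma\big)$ on every block $I$.

(b) Let $P\ge\log_2N$. Any entry of $U$ can be computed within $2^{-P}$ in time $\mathrm{poly}(P)$. If $|I|\ge P^2$, every row has a model of size $e^{O(P)}$ on $I$ that can be evaluated at real points of $\Delta_I$ with the same accuracy and cost.

The exponent $\gamma$ is needed. For fixed $\ell,j$, the formulas below give $|F[\ell,j]|\asymp N^{-1-\alpha}$. So the flatness bound $O(N^{-1/2})$ stated in the July 2019 version of [1] fails for $\alpha<-1/2$. We do not use it.

### 3.1 Classical facts

Put $\rho=(\alpha+\beta+1)/2$, $\nu=n+\rho$, $\varphi=\pi(\alpha+\frac12)/2$, and
$$W(\theta)=2^\rho\sin^{\alpha+1/2}\tfrac\theta2\,\cos^{\beta+1/2}\tfrac\theta2,\qquad u_n(\theta)=W(\theta)p_n(\cos\theta).$$
Thus $W^2=w(\cos\theta)\sin\theta$. We use the following facts from Szegő [10].

**(S1)** (§§4.1, 4.24.) We have $u_n''+(\nu^2+V)u_n=0$, where
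$$V(\theta)=\frac{1/4-\alpha^2}{4\sin^2(\theta/2)}+\frac{1/4-\beta^2}{4\cos^2(\theta/2)}.$$
Replacing $\theta$ by $\pi-\theta$ and exchanging $\alpha,\beta$ multiplies $u_n$ by $(-1)^n$.

**(S2)** (§4.61.) For $n\ge1$, the function
$$v_n(\theta)=\frac{\sin\theta}{W(\theta)}\int_{-1}^1\frac{w(y)p_n(y)}{\cos\theta-y}\,dy$$
solves the same equation for $0<\Re\theta<\pi$, $\Im\theta>0$.

**(S3)** (§15.3.) $F[\ell,j]=b_\ell\,u_j(\theta_\ell)$, where $b_\ell=\sqrt{2(N+\rho)}/|u_N'(\theta_\ell)|$.

**(S4)** (§8.1.) As $N\to\infty$, $u_N(y/N)\to\sqrt y\,J_\alpha(y)$ locally uniformly in $\Re y>0$. For fixed $\ell$, $N\theta_\ell$ tends to the $(\ell+1)$st positive zero of $J_\alpha$. This zero is simple, and by McMahon's formula it equals $\pi(\ell+\frac12)+\varphi+O(1/(\ell+1))$.

Let $\kappa_n$ be the leading coefficient of $p_n$. Put $A(n)=2^\nu/(\pi\kappa_n)$ and $E(n)=p_n(1)$. The standard normalizations give
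$$A(n)^2=\frac2\pi\,\frac{\Gamma(n+1)\Gamma(n+\alpha+1)\Gamma(n+\beta+1)\Gamma(n+2\rho)}{\Gamma(\nu)\Gamma(\nu+\frac12)^2\Gamma(\nu+1)},$$
$$E(n)^2=\frac{2\nu\,\Gamma(n+\alpha+1)\Gamma(n+2\rho)}{2^{2\rho}\Gamma(\alpha+1)^2\Gamma(n+1)\Gamma(n+\beta+1)}.$$
By Stirling's formula, $A$ and $E$ extend holomorphically to a half-plane $\Re n>n_0$, with $|A(n)|\asymp1$ and $|E(n)|\asymp|n|^{\alpha+1/2}$. At real points, Stirling's series, after shifting the argument by $O(P)$, gives relative error $2^{-P}$ in time $\mathrm{poly}(P)$.

### 3.2 Two representations

The *endpoint form* is [10, §4.21]
$$u_n(\theta)=W(\theta)E(n)\,{}_2F_1\big(-n,n+2\rho;\alpha+1;\sin^2\tfrac\theta2\big).\tag{4}$$
We use it for $0<\Re\theta\le2$ and $|\Im\theta|\le\frac14$, where $|\sin^2\frac\theta2|\le\frac34$. The ratio of term $j+1$ to term $j$ is
$$\frac{(j+\rho)^2-\nu^2}{(j+1)(j+\alpha+1)}\sin^2\tfrac\theta2.$$
So the $j$th term has magnitude at most
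$$C(7/8)^j\prod_{i\ge1}(1+C|\nu\theta|^2/i^2)\le(7/8)^je^{O(1+|n\theta|)}.$$
Thus the right side of (4) is holomorphic in $(n,\theta)$ for $\Re n>n_0$. There, and for all integers $n\ge0$, it is bounded by
$$\big((1+|n|)|\theta|\big)^{\alpha+1/2}e^{O(1+|n\theta|)}.\tag{5}$$
Also, $O(P+|n\theta|)$ terms give the series within $2^{-P}$.

For the *bulk form*, put $\sigma=\sin\Re\theta$ and, for a large constant $C_1$,
$$\mathcal G=\{(\nu,\theta):\Re\nu>0,\ 0<\Re\theta<\pi,\ |\nu|\sigma>C_1\}.$$

**Lemma 5.** There is a holomorphic function $m$ on $\mathcal G$, with $|m-1|\le C/(|\nu|\sigma)$, that has the following properties. Put $m^*(\nu,\theta)=\overline{m(\bar\nu,\bar\theta)}$. For integers $n$ with $(\nu,\theta)\in\mathcal G$,
$$u_n(\theta)=\tfrac12A(n)\big(e^{i(\nu\theta-\varphi)}m(\nu,\theta)+e^{-i(\nu\theta-\varphi)}m^*(\nu,\theta)\big).\tag{6}$$
If $\nu$ is real and $\nu\sigma\ge M$ for an integer $M\ge1$, then $m$ can be computed within $O(2^{-M})$ in time $O(M^2)$.

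*Proof.* **Construction.** Define
$$\mathcal L=-\partial_\theta^2-2i\nu\partial_\theta,\qquad (\mathcal Kg)(\theta)=\int_0^\infty\frac{1-e^{-2\nu s}}{2\nu}\,g(\theta+is)\,ds.$$
Both $4|\sin\frac\theta2|^2$ and $4|\cos\frac\theta2|^2$ are at least $\sigma^2+(\Im\theta)^2$. So on a vertical line, the map $g\mapsto\mathcal K(Vg)$ has norm at most $C/(|\nu|\sigma)\le\frac12$ in the supremum norm. The Neumann series gives a holomorphic solution of $m=1+\mathcal K(Vm)$. It obeys the stated bound and tends to $1$ as $\Im\theta\to\infty$. Differentiation gives $\mathcal Lm=Vm$, so $e^{i\nu\theta}m$ solves the equation in (S1).

**Identification.** Let $\Im\theta\to\infty$. By orthogonality, the integral in (S2) is asymptotic to $\kappa_n^{-1}(\cos\theta)^{-n-1}$. Also $W\sim2^{-\rho}e^{i\varphi}e^{-i\rho\theta}$. Hence $v_n\sim i\pi A(n)e^{i(\nu\theta-\varphi)}$.

The solutions $v_n$ and $e^{i\nu\theta}m$ both decay, and so do their derivatives, by Cauchy's estimate. Their Wronskian is constant, hence zero. Therefore $v_n=i\pi A(n)e^{i(\nu\theta-\varphi)}m$. On the real axis, the Plemelj formula gives $\Im v_n=\pi u_n$. This is (6) for real $\theta$. Analytic continuation gives the rest.

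**Computation.** We bound the error in Hahn's expansion [11]. Put $X=e^{i\theta}/(e^{i\theta}-1)$ and $Y=e^{i\theta}/(e^{i\theta}+1)$. Then $|X|,|Y|\le1/\sigma$, and
$$-iX'=X(1-X)=\frac1{4\sin^2(\theta/2)},\qquad -iY'=Y(1-Y)=\frac1{4\cos^2(\theta/2)}.$$
Write $\alpha_l=(l+\frac12)^2-\alpha^2$ and $\beta_r=(r+\frac12)^2-\beta^2$. Using $2(1-X)(1-Y)=(1-X)+(1-Y)$, we get
$$(\mathcal L-V)X^lY^r=X^lY^r\Big[(1-X)\big(l(l+r+2\nu)-\alpha_lX\big)+(1-Y)\big(r(l+r+2\nu)-\beta_rY\big)\Big].$$
Define
$$m_M=\sum_{l+r\le M}\frac{\prod_{j<l}\alpha_j\prod_{j<r}\beta_j}{l!\,r!\,\prod_{j=1}^{l+r}(2\nu+j)}X^lY^r.$$
The sum $(\mathcal L-V)m_M$ telescopes, leaving only the $\alpha_l$ and $\beta_r$ terms with $l+r=M$. We have $|\prod_{j<l}\alpha_j|\le C(l!)^2$, and likewise for $\beta$. Hence
$$|(\mathcal L-V)m_M|\le\frac{CM^3M!}{(2\nu\sigma)^M(\sigma^2+(\Im\theta)^2)}\le\frac{C2^{-M}}{\sigma^2+(\Im\theta)^2}.$$
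Integration by parts gives $m_M=1+\mathcal K\mathcal Lm_M$. So
$$m_M-m=\mathcal K\big(V(m_M-m)\big)+\mathcal K\big((\mathcal L-V)m_M\big).$$
The contraction bound now gives $|m_M-m|=O(2^{-M})$. ∎

Consequently, for integers $n\le N$ and real $\theta$ with $\sigma\ge c/N$, we can compute $u_n(\theta)$ within $2^{-P}$ in time $\mathrm{poly}(P)$. Use (6) if $\nu\sigma\ge CP$. Otherwise use (4) at the nearer endpoint.

### 3.3 The nodes

Put $\nu_N=N+\rho$ and evaluate $m,m^*$ at $\nu=\nu_N$. For a large constant $C_2$, define on the strip $N\sigma\ge C_2$
$$h=\frac1{2i}\log\frac m{m^*},\qquad\psi(\theta)=\nu_N\theta-\varphi+h(\theta).$$
Then $u_N=A(N)\sqrt{mm^*}\cos\psi$. By Lemma 5 and Cauchy's estimate, $h$ and $\sqrt{mm^*}-1$ have magnitude at most $1/10$, and their derivatives have magnitude at most $\nu_N/10$.

On the real part of the strip, $\psi$ is real and increasing. So consecutive nodes correspond to consecutive odd multiples of $\pi/2$. Applying (S4) to one large fixed index identifies the multiple:
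$$\psi(\theta_\ell)=\pi(\ell+\tfrac12).\tag{7}$$
Only $O(1)$ nodes lie outside the strip, and (S4) at the two endpoints describes them. Thus, for every $\ell$,
$$\theta_\ell=\pi\ell/N+O(1/N),\qquad\sin\theta_\ell\asymp\ell'/N,\qquad b_\ell\asymp N^{-1/2}.\tag{8}$$

Put $\theta^0(s)=(\pi(s+\frac12)+\varphi)/\nu_N$. Each node lies in a known interval on which $|u_N'|\ge cN$. For large $\ell'$, take $\theta^0(\ell)\pm1/(2\nu_N)$. For the other $O(1)$ indices, rescale fixed intervals around the Bessel zeros. Bisection then computes $\theta_\ell$ within $2^{-P}$ in time $\mathrm{poly}(P)$. If a sign cannot be resolved, the derivative bound shows that the current point is already accurate.

The functions of $\theta$ evaluated below are holomorphic and of size $e^{O(P)}$ within distance $c/N$ of the evaluation point. So using approximate arguments, or difference quotients for derivatives, costs only a constant factor in the number of bits of accuracy. In particular, $b_\ell$ and the entries of $F$ are computable as claimed in (b).

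### 3.4 Proof of Proposition 4

By (5), (6) and (8),
$$\sqrt N\,|F[\ell,j]|\le C\big(1+N/(\ell'j')\big)^\gamma.$$
This proves (a) for singleton blocks, in both directions, with constant amplitudes. Now let $|I|>1$.

**The case $U=F$.** Fix $\ell$, and let $\sigma=\sin\theta_\ell$. On $\Delta_I$ we have $\Re t\ge t_I/2>n_0$ and $|t|\le2t_I$. Let $Z$ be at least a large constant.

Suppose $t_I\sigma\ge Z$. Let $f(t)$ be $\sqrt N\,b_\ell$ times the right side of (6), with $n=t$ and $\theta=\theta_\ell$. By (8), $(t+\rho)\theta_\ell-\pi\ell t/N=O(1)$ on $\Delta_I$. So $f$ is a model of size $O(1)$.

Suppose $t_I\sigma<Z$ and $\theta_\ell\le\pi/2$. Use (4) instead, with $a_+=fe^{-i\pi\ell t/N}$ and $a_-=0$. Here $|t|\ell/N=O(Z)$, so (5) gives size $e^{O(Z)}(1+N/(\ell'|I|))^\gamma$. If $\theta_\ell>\pi/2$, use the reflected form of (4), replace $(-1)^n$ by $e^{i\pi t}$, and note that $|t|(N-\ell)/N=O(Z)$. The same bound follows.

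Taking $Z$ constant proves (a). Taking $Z=CP$ proves (b), since both forms can then be evaluated in time $\mathrm{poly}(P)$.

**The case $U=F^T$.** Now the row is a degree $n$, and $I$ consists of node indices. We interpolate the nodes holomorphically. Put $\sigma_I=\min(t_I,N-t_I)/N$.

For $s\in\Delta_I$, consider the disc $|\theta-\theta^0(s)|\le1/\nu_N$. If $C_0$ is large, this disc lies in the strip of §3.3, and $\sigma\asymp\sigma_I$ on it. The map $\theta\mapsto\theta^0(s)-h(\theta)/\nu_N$ sends the disc to itself and contracts by a factor $1/10$. Its fixed point $\Theta(s)$ is a uniform limit of holomorphic iterates, so it is holomorphic. We have
$$\Theta(s)=\pi s/N+O(1/N),$$
and (7) gives $\Theta(\ell)=\theta_\ell$ for $\ell\in I$. By (S3),
$$f(s)=\frac{\sqrt{2N\nu_N}}{A(N)\,\big(\sqrt{mm^*}\,\psi'\big)(\Theta(s))}\;u_n(\Theta(s))$$
satisfies $f(\ell)=\sqrt N\,F[\ell,n]$ on $I$. The prefactor is holomorphic and $O(1)$.

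If $n\sigma_I$ exceeds a large constant, expand $u_n$ by (6). Since $(n+\rho)\Theta(s)-\pi ns/N=O(1)$, this gives a model of size $O(1)$.

Otherwise take $a_+=fe^{-i\pi ns/N}$ and $a_-=0$. The exponential is bounded because $n|I|/N=O(1)$. Bound (5), at the nearer endpoint, gives size $O((1+N/(n'|I|))^\gamma)$. This proves (a).

If $|I|\ge P^2$, then $N\sigma\ge cP^2$ on these discs. So Lemma 5 evaluates $h$ to $O(P)$ bits, and $O(P)$ iterations compute $\Theta(s)$ for real $s$. This proves (b). ∎

## 4. Fourier tools

For a block $I$, put $L=2|I|$ and $\xi_\ell=\ell|I|/N$. We view $I$ as a subset of $\mathbb Z_L$ and extend functions on $I$ by zero.

Fix a cutoff $\chi$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $[-1,1]$, and satisfies $|\chi^{(n)}|\le C^{n+1}(n!)^2$. The usual cutoff built from $e^{-1/t}$ has these properties.

Given a model $f$ of size $M$, expand $G(t)=\chi((t-t_I)/|I|)f(t)$ in a Fourier series on $[t_I-|I|,t_I+|I|]$. We claim that, for $j\in I$,
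$$\sqrt N\,U[\ell,j]=\sum_{\xi\in\mathbb Z}c(\xi)e(\xi j/L),\qquad|c(\xi)|\le CM\sum_\pm e^{-c\sqrt{|\xi\mp\xi_\ell|}}.\tag{9}$$
Indeed, after rescaling $t$ by $|I|$, Cauchy's estimate bounds the $n$th derivative of $\chi a_\pm$ by $MC^{n+1}(n!)^2$. Integrating by parts $n=\lfloor c\sqrt{|\xi\mp\xi_\ell|}\rfloor$ times gives the bound.

**Lemma 6 (fast submatrices).** Let $\Lambda$ be a set of rows and $I$ a block. Let $j_t=a+dt\bmod L$ for $t\in[B]$, where $B$ is a power of two. Consider the matrix $(U[\ell,j_t])_{\ell\in\Lambda,\,t\in[B]}$, with zero columns where $j_t\notin I$. For $P\ge\log_2(NB)$, this matrix or its transpose can be applied to a vector $g$ deterministically, with entrywise error $2^{-P}\|g\|_1$, in time $(|\Lambda|+B)\,\mathrm{poly}(P)$.

*Proof.* Use Proposition 4(b) with parameter $2P$. If $|I|<4P^2$, compute the $|\Lambda||I|$ distinct entries and multiply directly.

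Otherwise, fix a row. Let $\Xi$ consist of the integers within $CP^2$ of $\pm\xi_\ell$. By (9), $\sum_{\xi\notin\Xi}|c(\xi)|\le2^{-2P}$.

The nonzero differences of elements of $\Xi$ take $O(P^2)$ values, each with $O(P)$ prime factors. So one of the first $O(P^3)$ primes, say $Q$, divides none of them. For $\xi\in\Xi$, the $Q$-point Riemann sum for $c(\xi)$ aliases only with frequencies outside $\Xi$. It therefore computes $c(\xi)$ within $O(2^{-2P})$.

Since $e(\xi j_t/L)=e(\xi a/L)\,e(t\xi d/L)$, it remains to apply a matrix $(e(\omega_it))_{i,t}$ with $O(|\Lambda|P^2)$ frequencies, or its transpose. This is a nonuniform FFT [12]. Write $\omega_i=(b_i+\vartheta_i)/B$ with $b_i\in\mathbb Z$ and $|\vartheta_i|\le\frac12$. Expand $e(\vartheta_it/B)$ to $O(P)$ Taylor terms. Each term costs one FFT of length $B$. ∎

The next two lemmas are versions of standard sparse Fourier hashing and location [2, 13]. For $y:\mathbb Z_L\to\mathbb C$ and $b\in[B]$, put
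$$\hat y(\xi)=\frac1{\sqrt L}\sum_jy(j)e(-\xi j/L),\qquad H_{d,a}(b)=\frac{\sqrt L}B\sum_{t\in[B]}y(a+dt)e(-bt/B).$$
Let $a\in\mathbb Z_L$ be uniform, and let $d$ be an independent uniform odd residue.

**Lemma 7.** Fix $\xi$, and let $b/B$ be nearest to $d\xi/L$ modulo $1$. Then
$$H_{d,a}(b)=D\,\hat y(\xi)e(a\xi/L)+Z,\qquad\mathbb E|Z|^2\le8\|y\|^2/B,$$
where $D$ does not depend on $a$ and $|D|\ge2/\pi$. If $\xi=0$, then $b=0$ and $D=1$.

*Proof.* Put $\mathcal D(u)=B^{-1}\sum_{t\in[B]}e(tu)$. Then
$$H_{d,a}(b)=\sum_{\xi'}\hat y(\xi')e(a\xi'/L)\,\mathcal D(d\xi'/L-b/B).$$
We have $|\mathcal D(u)|\ge2/\pi$ for $|u|_{\mathbb T}\le1/(2B)$, and always $|\mathcal D(u)|\le\min(1,1/(2B|u|_{\mathbb T}))$.

For $\xi'\ne\xi$, the point $u=d(\xi'-\xi)/L$ is uniform on the odd multiples of some $2^{-s}$ modulo $1$, with $s\ge1$. Thus $\Pr[|u|_{\mathbb T}\le t]\le4t$. The corresponding factor $|\mathcal D|^2$ is at most $\min(1,(B|u|_{\mathbb T})^{-2})$, whose mean is at most $8/B$. Averaging over $a$ removes the cross terms. ∎

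**Lemma 8.** Let $1\le K\le N^{O(1)}$, and let $R\ge\|y\|$ be unknown. Take a power of two $B\in[CK,2CK)$. Suppose a fixed deterministic rule supplies the values of $y$ on any progression of length $B$, each within $R/\sqrt{LB}$. From $O(\log N)$ nonadaptively chosen progressions, one can list $B$ frequencies in time $K\log^{O(1)}N$. Each $\xi$ with $|\hat y(\xi)|\ge R/\sqrt K$ is listed with probability at least $0.99$.

*Proof.* Draw one $d$, and fix such a $\xi$ with its bin $b$. With probability $0.995$, $\mathbb E_a|Z|^2\le1600R^2/B$. Assume this. The computed value $\tilde H$ differs from $H$ by at most $R/\sqrt B$.

Write $\operatorname{sgn}u=u/|u|$, with $\operatorname{sgn}0=0$, and set
$$\zeta(a,h)=\operatorname{sgn}\tilde H_{d,a+h}(b)\;\overline{\operatorname{sgn}\tilde H_{d,a}(b)}.$$
Since $|\operatorname{sgn}(u+u')-\operatorname{sgn}u|\le2|u'|/|u|$, a large $C$ ensures $\mathbb E_a|\zeta(a,h)-e(h\xi/L)|\le0.1$ for every integer $h$.

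Let $q=\lceil\log_2N\rceil$ and $\omega_0=0$. For $i=1,\dots,\lceil\log_q(4L)\rceil$, we find $\omega_i$ with $|\omega_i-\xi/L|_{\mathbb T}\le q^{-i}$. Draw $O(\log q)$ independent pairs $(a,h)$, with $h$ uniform in $[q^i]$. Consider the $O(q)$ points $\omega$ of a grid of spacing $q^{-i}/100$ within $q^{1-i}$ of $\omega_{i-1}$. Let $\omega_i$ maximize the empirical mean of $\Re(\zeta(a,h)e(-h\omega))$.

The grid point nearest to $\xi/L$ has expected score at least $0.89$. A point at distance more than $q^{-i}$ has expected score at most $0.6$, by the geometric series bound. By Hoeffding's inequality and a union bound, all stages succeed with probability $0.995$. Rounding the last $L\omega_i$ then gives $\xi$.

Run this search for every bin, with the same pairs. In total there are $O(\log N)$ pairs. ∎

## 5. Proof of Theorem 1

We implement both primitives with $O(K\log N)$ nonadaptive queries and $(K+|\Lambda|)\log^{O(1)}(N/\delta)$ time. Here $k\le K=O(N^2)$.

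All samples lie on progressions within blocks. We obtain $r=x-U^Tz$ on a progression by querying $x$ and applying Lemma 6 with $P=C\log(N/\delta)$. Since $\|z\|_1\le\sqrt N(\|x\|+\|r\|)\le2\sqrt NR/\delta$, each value has error at most $RN^{-10}$. This is accurate enough for Lemma 8.

### Locate

Let $C_3$ be a large constant, and then let $C_4\ge C_3$ be large. First list all rows with $\ell'\le C_3K$. If $C_3K\ge N$, we are done.

Otherwise put $h_0=N/(C_3K)$, and call a block *long* if $|I|\ge h_0$. For each long block, set
$$n_I=1+\log_2(N/|I|),\qquad K_I=C_4K\,(|I|/N)\,n_I^4\ge1.$$
Apply Lemma 8 to $y_I=r1_I$ with parameter $K_I$. For each reported $\xi$, list all $\ell$ such that $\xi_\ell$ or $-\xi_\ell$ is within $C\log^2N$ of $\xi$ modulo $L$.

*Cost.* There are $O(1)$ blocks of each dyadic length, so $\sum_IK_I=O(K)$. This gives the query bound. Each reported frequency produces $O((N/|I|)\log^2N)$ rows. So the list has $O(K\log^7N)$ entries.

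*Correctness.* Suppose $|(Ur)_\ell|\ge R/\sqrt K$ and $\ell'>C_3K$. By Proposition 4(a) and $\gamma<\frac12$, the squared norm of row $\ell$ on the blocks that are not long is at most
$$C\sum_{|I|<h_0}\frac{|I|}N\Big(\frac{h_0}{|I|}\Big)^{2\gamma}\le\frac{C'h_0}N\le\frac1{4K}.$$
So the long blocks contribute at least $R/(2\sqrt K)$ in magnitude to $(Ur)_\ell$. Since $\sum_In_I^{-2}=O(1)$, some long block contributes at least $cR/(n_I^2\sqrt K)$.

On that block the row has a model of size $O(1)$. By (9), its contribution equals
$$\sqrt{L/N}\sum_\xi c(\xi)\,\hat y_I(-\xi),\qquad\text{where }\sum_\xi|c(\xi)|=O(1).$$
Frequencies farther than $C\log^2N$ from both $\pm\xi_\ell$ contribute at most $RN^{-2}$. Hence some $\xi$ within that distance satisfies
$$|\hat y_I(\xi)|\ge c'\sqrt{N/|I|}\,\frac R{n_I^2\sqrt K}\ge\frac R{\sqrt{K_I}}.$$
Lemma 8 reports this $\xi$ with probability $0.99$, and then $\ell$ is listed.

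### Estimate

Put $\eta=\frac12-\gamma>0$ and $B_I=C_5K(|I|/N)^\eta$. Again $\sum_IB_I=O(K)$.

For a row $\ell$ and a block $I$, let $y(j)=r_jU[\ell,j]1_I(j)$. We need $\sum_jy(j)=\sqrt L\,\hat y(0)$. Proposition 4(a) gives
$$\sqrt L\,\|y\|\le C(|I|/N)^\eta\|r\|.$$

If $B_I<1$, estimate the sum by zero. Otherwise take a power of two $B\in[B_I,2B_I)$ and a random progression $j_t=a+dt$, and use
$$\sqrt L\,H_{d,a}(0)=\frac LB\sum_{t:\,j_t\in I}U[\ell,j_t]\,r_{j_t}.$$
In either case the root-mean-square error is at most $\sqrt{8L/B_I}\,\|y\|$, by Cauchy–Schwarz or Lemma 7 respectively. Summing over blocks gives an estimate of $(Ur)_\ell$ with root-mean-square error at most
$$\frac{C\|r\|}{\sqrt{C_5K}}\sum_I(|I|/N)^{\eta/2}\le\frac R{10\sqrt K}.$$

Use the same progressions for all $\ell\in\Lambda$. Lemma 6 computes all these estimates together, with numerical error below $R/(2\sqrt K)$. The median of $O(\log N)$ independent repetitions then meets the specification of Estimate.

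No query position depends on $x$, $z$ or $\Lambda$. Lemma 3 and (2) now prove Theorem 1. ∎

## 6. Proof of Theorem 2

Here the rows are chirps, so we replace Fourier hashing by a tree search in the style of Goldreich–Levin and Kushilevitz–Mansour [14]. An $L^1$ node statistic like ours is used for Fourier search in [4].

Store $F$ and the cumulative sums of squares of each row. A value of $r$ then costs $O(k)$ time. Estimate is simple. For a row $f$, draw $j$ with probability $f_j^2$ and return $r_j/f_j$. This has mean $\langle r,f\rangle$ and second moment at most $\|r\|^2$. A median of means needs $O(K\log N)$ samples per row.

It remains to implement Locate in time $\mathrm{poly}(K,\log N)$. We may assume that $K$ is a power of two with $100\le K\le N$, since for larger $K$ we can list all rows. We prepare tables for each such $K$.

### 6.1 An energy identity

Use the weights $e^{-\lambda^2/2}$ and $\lambda^\alpha e^{-\lambda}$. The row at node $\lambda$ solves
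$$a_{j+1}g_{j+1}+a_jg_{j-1}=\tfrac12(c_j+c_{j+1})g_j,\tag{10}$$
with the following parameters.

| | $a_j$ | $c_j$ | $\kappa$ | $j_*$ |
|---|---|---|---|---|
| Hermite | $\sqrt j$ | $\lambda$ | $1$ | $\lambda^2/4$ |
| Laguerre | $\sqrt{j(j+\alpha)}$ | $\lambda-2j-\alpha$ | $\lambda$ | $(\lambda-\alpha)^2/(4\lambda)$ |

Put $D_j=j-j_*$, so that $\kappa D_j=a_j^2-c_j^2/4$. For any solution $g$, define
$$v_j=\frac{a_jg_{j-1}-c_jg_j/2}{\sqrt\kappa},\qquad S_j=D_jg_j^2+v_j^2=\frac{a_j^2(g_j^2+g_{j-1}^2)-a_jc_jg_jg_{j-1}}\kappa.$$
By (10), $\sqrt\kappa\,v_{j-1}=c_jg_{j-1}/2-a_jg_j$. The form $S_j$ is symmetric in $g_j$ and $g_{j-1}$, so $S_j=D_jg_{j-1}^2+v_{j-1}^2$. Therefore
$$S_{j+1}=S_j+g_j^2,\qquad\text{and}\qquad S_{j+1}\le S_jD_{j+1}/D_j\ \text{ if }D_j>0.\tag{11}$$
For a row $f$ we have $S_0=0$, so $S_j=\sum_{i<j}f_i^2\le1$. Write $L=N-j_*$.

**Lemma 9.** There is $\eta=K^{-O(1)}\le\frac14$ such that all but $K^{O(1)}$ nodes satisfy $\eta L\ge2$ and
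$$\sum_{j:\,D_j<2\eta L}f_j^2\le\frac1{4K}.$$

*Proof.* Let $T=C_6\eta^{-3/2}$, with $C_6$ large. Call a node *regular* if $\kappa L^3\ge T^2a_N^2$.

*Regular nodes.* Fix $D\in[\eta L,L/2]$, and put $\omega=\sqrt{\kappa D}/a_N\le1$. Regularity gives $D\omega\ge C_6$; in particular $\eta L\ge C_6$. Let $J=\{j:D\le D_j<2D\}$. Let $S^-$ and $S^+$ be the sums of $f_j^2$ over $D_j<D$ and over $D_j<2D$.

For $j\in J$, define $\phi_j\in(0,\pi)$ by $\cos\phi_j=c_j/(2a_j)$. Then $\sin\phi_j=\sqrt{\kappa D_j}/a_j\ge\omega$. Put $z_j=\sqrt{D_j}f_j+iv_j$, so $|z_j|^2=S_j$. The formulas for $v_j$ and $v_{j-1}$ give
$$z_j=e^{i\phi_j}\big(\sqrt{D_j}f_{j-1}+iv_{j-1}\big)=e^{i\phi_j}\big(z_{j-1}+O(|z_{j-1}|/D)\big).$$
Hence
$$z_j^2=\tfrac12(1-i\cot\phi_j)\big(z_j^2-z_{j-1}^2+O(S^+/D)\big).$$
The sequence $\cot\phi_j$ is a fixed linear combination of $D_j^{1/2}$ and $D_j^{-1/2}$. So it has at most two monotone pieces, and it is bounded by $1/\omega$. Summation by parts gives $|\sum_Jz_j^2|\le CS^+/\omega$.

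Since $2D_jf_j^2=S_j+\Re z_j^2$, summing over $J$ yields
$$4D(S^+-S^-)\ge(D-1)S^--CS^+/\omega.$$
For large $C_6$, this gives $S^-\le\frac78S^+$. Doubling $D$ repeatedly from $2\eta L$ bounds the sum in the lemma by $C\eta^c$. Choose $\eta$ accordingly.

*Irregular nodes.* In the Hermite case these satisfy $\lambda^2\ge4N-CTN^{1/3}$. In the Laguerre case, those with $\lambda\ge N$ satisfy $\lambda\ge4N-CTN^{1/3}$. Those with $\lambda<N$ have either $\lambda\le C/N$ or $L\ge N/2$, so they satisfy $\lambda\le CT^2/N$. There are $O(T^2)$ of this last kind, because $\sum_\ell1/\lambda_\ell=N/(\alpha+1)$.

For the large nodes, put $y=|\lambda|$ (Hermite) or $y=\sqrt\lambda$ (Laguerre). These are zeros of a solution of $u''+Qu=0$ [10, §§5.1, 5.5], where respectively
$$Q=N+\tfrac12-y^2/4\qquad\text{or}\qquad Q=4N+2\alpha+2-y^2+(\tfrac14-\alpha^2)/y^2.$$
In the relevant range, $Q\le CTN^{1/3}$, and $Q<0$ beyond an initial interval of length $O(TN^{-1/6})$. Sturm comparison gives $O(T^{3/2})$ zeros. ∎

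Locate always lists the irregular nodes. It searches the regular nodes as follows.

### 6.2 Local solutions

Divide the regular nodes into $O(\eta^{-1}\log^2N)$ classes. Within a class, $c_N$ has a fixed sign, $\kappa\in[\kappa_0,2\kappa_0]$, and $L\in[L_0,(1+\eta)L_0]$, where $L_0$ is the least value of $L$ in the class. Fix one class, and put
$$I=\{j\in[N]:j\ge N-(1-\eta)L_0\},\qquad\Omega=\sqrt{\kappa_0L_0}.$$
On $I\cup\{N\}$ we have $\eta L_0\le D_j\le2L_0$. By Lemma 9, each row of the class has norm at most $1/(2\sqrt K)$ outside $I$. Since $c_N^2=4a_N^2-4\kappa L$, any two nodes of the class differ by at most $4\Omega$.

From now on, $\lesssim$ hides factors $K^{O(1)}$. Define the *state* of a solution $g$ by $s_j(g)=(g_j,\sqrt\kappa\,v_j/\Omega)$. By (11), $|s_i(g)|\lesssim|s_j(g)|$ for all $i,j\in I\cup\{N\}$. For a row $f$, we also have $|s_j(f)|\lesssim|I|^{-1/2}$.

Let $g,h$ solve (10) at nodes $\lambda,\mu$ of the class. Then
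$$a_j(g_jh_{j-1}-g_{j-1}h_j)=\Omega\det(s_j(g),s_j(h))+\tfrac12(\mu-\lambda)g_jh_j.$$
By (10), the left side increases by $(\lambda-\mu)g_jh_j$ from $j$ to $j+1$. This gives the Christoffel–Darboux identity
$$\Omega\det(s_j(g),s_j(h))\Big|_{j=a}^{j=b}=(\lambda-\mu)\Big(\sum_{a\le j<b}g_jh_j+\frac{g_bh_b-g_ah_a}2\Big).\tag{12}$$

Let $W\subseteq I$ be an interval, and suppose $g,h$ have states of norm one at its left end. Then (12) gives
$$\Big|\sum_{j\in W}g_jh_j\Big|\lesssim\frac\Omega{|\lambda-\mu|}.\tag{13}$$
If these two initial states are equal, then also
$$|g_j-h_j|\lesssim|W|\,|\lambda-\mu|/\Omega\qquad(j\in W).\tag{14}$$
To see this, let $u$ be the solution at $\lambda$ with $s_j(u)=(0,1)$. Apply (12) to $(g,u)$ and to $(h,u)$, from the left end of $W$ to $j$, and subtract.

### 6.3 The search

Let $m$ run through $1,2,4,\dots$, ending at the first $m\ge|I|$. Partition $I$ into windows of length $m$, the last possibly shorter. Their number $n_m$ is at most $3|I|/m$. Let $g^{\lambda,W,1}$ and $g^{\lambda,W,2}$ be the solutions at $\lambda$, restricted to $W$, with initial states $(1,0)$ and $(0,1)$. Tabulate them, and define
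$$Q_m(\lambda)=|I|^{-1/2}\sum_W\sum_{e=1}^2|\langle r,g^{\lambda,W,e}\rangle|.$$
For a sufficiently large $M=K^{O(1)}$, the following hold.

1. The row $f$ at $\lambda$ satisfies $|\langle r1_I,f\rangle|\le MQ_m(\lambda)$. Expand $f$ on each window and use the bound on its states.

2. $|Q_m(\lambda)-Q_m(\mu)|\le M\|r\|\,m|\lambda-\mu|/\Omega$. This follows from (14) and Cauchy–Schwarz.

3. If nodes $\lambda_i$ are $\zeta\Omega/m$-separated, with $\zeta\le1$, then $\sum_iQ_m(\lambda_i)^2\le M\zeta^{-1}\|r\|^2\log N$. Indeed, by (13), the Gram matrix of $(g^{\lambda_i,W,e})_i$ has absolute row sums $\lesssim m\zeta^{-1}\log N$. Combine this with $Q_m(\lambda)^2\le(6/m)\sum_{W,e}\langle r,g^{\lambda,W,e}\rangle^2$.

4. $Q_m(\lambda)$ can be estimated within $\tau\|r\|$, with failure probability $N^{-3}$, in time $\mathrm{poly}(K/\tau,\log N)$. Choose a uniform window, and estimate its two inner products from $n$ uniform points. Multiply the sum of their absolute values by $n_m|I|^{-1/2}$. Each inner product estimate has variance $\lesssim m\|r1_W\|^2/n$. So the result has bias $\lesssim\|r\|/\sqrt n$ and second moment $\lesssim\|r\|^2$. Take a median of means.

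Put $\tau=1/(8M\sqrt K)$ and $\zeta=\tau/M$. A *cell* at level $m$ is an interval $[i,i+1)\cdot\zeta\Omega/m$, with $i\in\mathbb Z$, that contains a node of the class. Store its nodes, one representative node, and its at most two children at level $2m$.

Start with all $O(1/\zeta)$ cells at level $1$. At each level, estimate $Q_m$ at the current representatives. Keep the
$$J=\lceil2M\zeta^{-1}\tau^{-2}\log N\rceil$$
cells with the largest estimates, and pass to their children. At the last level, list the nodes in the retained cells. Over all classes there are $O(N\log N)$ cells, so all estimates are accurate with probability at least $0.99$.

*Correctness.* Suppose the row $f$ at $\lambda$ has $|\langle r,f\rangle|\ge R/\sqrt K$. Then $|\langle r1_I,f\rangle|\ge\|r\|/(2\sqrt K)$. By (1) of the list above, $Q_m(\lambda)\ge4\tau\|r\|$ at every level. By items 2 and 4, its cell has estimate at least $2\tau\|r\|$.

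Any cell with such an estimate has $Q_m\ge\tau\|r\|$ at its representative. Apply item 3 to the even and odd cells separately. It shows that there are at most $J$ such cells. So the cell of $\lambda$ is never discarded.

*List size.* At the last level there is only one window. Consider a cell with representative $\mu$. By (14), each of its rows, restricted to $I$, is within $M\zeta\le\frac18$ of the plane spanned by $g^{\mu,I,1}$ and $g^{\mu,I,2}$. The row has norm at most $\frac1{20}$ outside $I$. So its projection onto this plane has squared norm at least $\frac12$. The rows are orthonormal, so the cell contains at most four nodes.

Thus Locate takes time $\mathrm{poly}(K,\log N)$, and all tables take $\mathrm{poly}(N)$ time to build. Lemma 3 completes the proof of Theorem 2. ∎
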